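\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Trails and arc diagrams]{Trails, arc diagrams and the facets of the Kashiwara crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Let $\mathfrak g$ be any Kac-Moody algebra and $J$ any reduced word. Assuming that there are no ``false trails'', Joseph determined the Berenstein-Zelevinsky trails attached to $J$ and deduced a polyhedral description of the realization $B_J(\infty)$ of the Kashiwara crystal.

Here both are obtained with no hypothesis. For each simple root, the generating polynomial of the trails is a non-negative integer combination of polynomials attached to non-crossing arc diagrams. This gives a combinatorial rule producing all trails. The dual Kashiwara parameters are shown to be the maxima of the trail functions, and the facets of the cone attached to any finite reduced word are determined.

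The conjectured absence of false trails is then settled: for indecomposable $\mathfrak g$ it holds for all $J$ exactly in types $A$ and $B_2$. Finally, giant $S$-sets need not exist in types $F_4,E_6,E_7,E_8$.

\section{Introduction}\label{1}

\subsection{}\label{1.1}

Let $\mathfrak g$ be the complex Kac-Moody algebra of a generalized Cartan matrix, symmetrizable or not. Write $\pi=\{\alpha_i\}_{i\in I}$ for its simple roots, $\varpi_i$ for its fundamental weights, $e_i,f_i,h_i$ for its Chevalley generators and $W$ for its Weyl group. Let $B(\infty)$ be the Kashiwara crystal of the Langlands dual of $\mathfrak g$.

A reduced word $J=(i_1,i_2,\ldots)$, finite or infinite, provides co-ordinates $m_1,m_2,\ldots$ and with them a subset $B_J(\infty)$ of $\mathbb N^{|J|}$. One wants to express the dual Kashiwara parameters $\varepsilon^\star_t$, $t\in I$, in these co-ordinates, and to cut out $B_J(\infty)$ by as few linear inequalities as possible.

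\subsection{}\label{1.2}

For finite $W$, Berenstein and Zelevinsky \cite[Thms. 3.9, 3.10]{BZ} described both $\varepsilon_t^\star$ and $B_J(\infty)$ by means of trails. These are certain non-vanishing monomials in the $e_i$ acting on a fundamental module. In type $A$ a combinatorial description is due to Gleizer and Postnikov \cite{GP}. Kanakubo, Koshevoy and Nakashima \cite{KKN} gave an algorithm listing the trails in the classical types, in $G_2$, and for some of the fundamental modules of $F_4,E_6,E_7,E_8$. Koshevoy and Schumann \cite{KS} studied redundancy among the inequalities for the longest element in simply-laced finite type. For symmetrizable $\mathfrak g$ one has Littelmann's piecewise linear recursion \cite{Li} and, under a positivity assumption on $J$, the inequalities of Nakashima and Zelevinsky \cite{NZ}.

\subsection{}\label{1.3}

Joseph approached the general case through $S$-sets \cite{J2}. An $S$-set of type $s\in I$ is a finite set of linear functions whose maximum is invariant under the Kashiwara operators of type $s$. It is the set of extremal points of an explicit polytope \cite{J3}, whose set of integer points we shall call its envelope.

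In \cite{J4} the trails are divided into classes for each $s$, and the lexicographically least trail of a class is shown to define an $S$-set. A trail of the class lying outside the corresponding envelope is called false. Joseph conjectured that false trails do not occur. Under that hypothesis he determined all trails \cite[Thm. 7.6, Cor. 8.3]{J4} and, appealing to joint work with Zelikson, computed $\varepsilon^\star_t$ \cite[Thm. 8.7 and Remarks]{J4}. He also asked for a giant $S$-set, that is, a set of functions which decomposes into $S$-sets for every $s$.

\subsection{}\label{1.4}

Our first result holds for all $\mathfrak g$, $J$ and $t$. \emph{Every class of trails is a union of envelopes of $S$-sets, carrying canonical positive integer multiplicities} (Theorem \ref{4.6}). As in \cite{J4}, the initial driving trail is set aside when $s=t$. The envelopes may overlap. By keeping track of multiplicities one obtains a combinatorial rule for all trails, together with the scalars by which they act.

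Our second result is that, again with no hypothesis, \emph{$\varepsilon^\star_t$ is given by the maximum of the trail functions} (Theorem \ref{5.2}). This yields linear inequalities for $B_J(\infty)$. Theorem \ref{5.5} extracts from them the unique minimal system, for every finite reduced word. Its members are the extremal points of the trail polytopes attached to the letters whose deletion leaves the word reduced.

\subsection{}\label{1.5}

The passage from one envelope to a union of envelopes is unavoidable. \emph{False trails occur for every indecomposable $\mathfrak g$ which is not of type $A$ or $B_2$} (Theorem \ref{6.2}). In types $B_4,C_4,D_5$ a false trail can even be needed to compute $\varepsilon^\star_t$, so one cannot simply strike out the hypothesis of \cite[Thm. 8.7]{J4} (Proposition \ref{6.3}). Nor can envelopes be replaced by their extremal points: \emph{in types $F_4,E_6,E_7,E_8$ there are words admitting no giant $S$-set} (Theorem \ref{7.2}).

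\subsection{}\label{1.6}

The starting point is the observation that Joseph's envelopes are the supports of the elements of Kempe's basis \cite{Ke} of $SL(2)$-invariants. Positivity is deduced from the theorem of Lee and Schiffler \cite{LS}. The seeds used for this are those of Berenstein, Fomin and Zelevinsky \cite{BFZ}. Mutation along a row is familiar from \cite{GLS}, and a link between string cones and cluster algebras was made in \cite{GKS}. Unfolding by an infinite graph was used for cluster algebras by Huang and Li \cite{HL}. The rule of \ref{4.6} is akin to the Frenkel-Mukhin algorithm for $q$-characters \cite{FM}.

We do not decide whether the trails exhaust the integer points of their convex hull (cf. \cite[8.8]{J4}). For simply-laced $\mathfrak g$, Proposition \ref{4.3} makes this a case of Fei's saturation conjecture \cite{Fe}, of which Li and Pan have put forward a proof \cite{LP}. No use is made of it here.

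\section{Trails}\label{2}

\subsection{Definitions}\label{2.1}

Fix $t\in I$. Let $V$ be the simple module of lowest weight $-\varpi_t$, with lowest weight vector $v_0$. For a word $J=(i_1,i_2,\ldots)$, written from left to right, set
$$w_j=s_{i_j}\cdots s_{i_1},\qquad \eta_j=-w_j\varpi_t,\qquad d_j=-\alpha_{i_j}^\vee(\eta_{j-1}).$$
Call $J$ \emph{admissible} if all $d_j\geq0$. Reduced words are admissible, and appending a letter with $d_j>0$ to a reduced word leaves it reduced. Sections \ref{2}--\ref{4} require only admissibility. The position of the $k^{th}$ occurrence of $s$ in $J$ is denoted by $(s,k)$.

The vector $v_j:=e_{i_j}^{(d_j)}v_{j-1}$, where $e^{(d)}=e^d/d!$, spans the weight space $V_{\eta_j}$. The convex hull of the weights of $V$ is $W$-stable, and each $\eta\in -W\varpi_t$ is an extremal point of it. Hence, for $c>0$,
\begin{equation}\label{ext}
\pm\alpha_s^\vee(\eta)\geq0\quad\Longrightarrow\quad \eta\pm c\alpha_s\ \text{ lies outside this convex hull.}
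\end{equation}

Adjoin a position $0$, with $i_0=t$. Let
$$P_N=\sum_{\mathbf n}\mu(\mathbf n)\,y_0^{n_0}\cdots y_N^{n_N}$$
be the coefficient of $v_N$ in $\exp(y_Ne_{i_N})\cdots\exp(y_0e_{i_0})v_0$. Only $n_0=0,1$ can occur. To $\mathbf n$ attach the weights $\gamma_j=-\varpi_t+\sum_{j'<j}n_{j'}\alpha_{i_{j'}}$.

A \emph{trail trivializing at $N$} is a tuple $\mathbf n$ with $n_0=1$ and $\mu(\mathbf n)\neq0$. These form a set $\mathscr K_t^N$. Since $P_{N-1}$ is the coefficient of $y_N^{d_N}$ in $P_N$, we may regard $\mathscr K_t^{N-1}$ as the subset of $\mathscr K^N_t$ on which $n_N=d_N$. Set $\mathscr K_t^{BZ}=\bigcup_N\mathscr K^N_t$.

\subsection{}\label{2.2}

The following shows that condition $(P)$ of \cite[2.2]{J4} is automatic, so our trails are the ones considered there.

\begin{lemma}
Suppose $\mu(\mathbf n)\neq0$. Then $\gamma_{j+1}\in\eta_j+\mathbb N\pi$ for $0\leq j\leq N$. If $\gamma_{j+1}=\eta_j$ for some $j$, the same holds for all larger $j$.
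\end{lemma}

\begin{proof}
Let $V^j$ be the subspace generated from $v_j$ by the $e_i$. As $f_{i_j}v_{j-1}=0$, the space $V^{j-1}$ is stable under $f_{i_j}$, and it contains $V^j$. Thus $f_{i_{j+1}}^{n_{j+1}}\cdots f_{i_N}^{n_N}v_N\in V^j$. This vector has weight $\gamma_{j+1}$, and the contravariant form shows that it is non-zero. This proves the first assertion. If $\gamma_j=\eta_{j-1}$, then $n_j\leq d_j$ by \eqref{ext}, and the first assertion forces equality.
\end{proof}

In particular $(0,d_1,\ldots,d_N)$ is the only tuple in $P_N$ with $n_0=0$. The \emph{initial driving trail} $K^1_t$ has $n_j=0$ for $1\leq j\leq(t,1)$ and $n_j=d_j$ thereafter. The set $\mathscr K^N_t$ is empty for $N<(t,1)$ and equals $\{K^1_t\}$ for $N=(t,1)$.

\subsection{Functions}\label{2.3}

The Kashiwara functions are $r_j=m_j+\sum_{j'>j}\alpha^\vee_{i_{j'}}(\alpha_{i_j})m_{j'}$. For $j=(s,k)$ we also write $m_s^k$ and $r_s^k$. With the convention that $m_j=0$ for $j>N$, put
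\begin{equation}\label{zn}
z^{\mathbf n}=\sum_{j=0}^N\big(\alpha_{i_j}^\vee(\gamma_j)+n_j\big)m_j=\sum_{j=0}^Nn_jr_j-\sum_{j\geq0,\ i_j=t}m_j .
\end{equation}
Each of $\mathbf n$, $(\gamma_j)$ and $z^{\mathbf n}$ is an affine function of each of the others, and we identify them.

The tuple with $n_0=0$ gives $-m_0$. A trail does not involve $m_0$, and a trail in $\mathscr K^N_t$ lies in $\mathscr K_t^{N-1}$ exactly when it does not involve $m_N$. The trail $K_t^1$ gives
$$z^1_t=m_t^1+\sum_{1\leq j<(t,1)}\alpha^\vee_{i_j}(\alpha_t)m_j .$$

The difference $r_s^k-r_s^{k+1}$ is called a \emph{face} of type $s$. It is supported between $(s,k)$ and $(s,k+1)$, with coefficient $1$ at both ends. Adding it to $z^{\mathbf n}$ adds $\alpha_s$ to $\gamma_j$ for $(s,k)<j\leq(s,k+1)$. Let $X_t$ be the set of functions obtained by adding finitely many faces to $z_t^1$. By Lemma \ref{2.2} it contains all trails.

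\subsection{$S$-sets}\label{2.4}

Take $\mathbf c=(c_1,\ldots,c_{n-1})\in\mathbb N^{n-1}$. Choose a total order $\prec$ on the indices for which $c_k$ is non-decreasing. Let $k^-$ (resp. $k^+$) be the nearest index to the left (resp. right) of $k$ which precedes $k$ for $\prec$; if there is none, set $k^-=0$ (resp. $k^+=n$). With $c_0'=c_n'=c_n=0$, the polytope $K(\mathbf c)$ of \cite[7.1]{J4} is defined by
\begin{equation}\label{K}
c'_{k^-}\leq c'_k\leq c'_{k^+}+c_k-c_{k^+},\qquad 1\leq k<n .
\end{equation}
Its extremal points are integral and form the canonical $S$-set \cite[Thm. 1.4]{J3}.

A linear function $z$ is a \emph{driving function} of type $s$ if, for some position $(s,n)$, its coefficient of $m_s^k$ is an integer $-c_k\leq0$ for $k<n$ and is zero for $k\geq n$. Consider the functions
$$z+\sum_kc'_k(r_s^k-r_s^{k+1}).$$
They form the \emph{envelope} of $z$ as $\mathbf c'$ runs over the integer points of $K(\mathbf c)$, and the \emph{$S$-set} of $z$ as $\mathbf c'$ runs over its extremal points. These definitions make sense for any word, in particular for $(i_0,i_1,\ldots,i_N)$.

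\subsection{Classes}\label{2.5}

Say that $N$ is \emph{closed} for $s$ if $s$ occurs among $i_1,\ldots,i_N$ and $e_sv_N=0$. This is so if $i_N=s$. It is so for every $s$ if $w_N$ is the longest element $w_0$ of a finite Weyl group.

In this situation an \emph{$s$-class} consists of all the tuples in $P_N$ with prescribed $n_j$ at the positions where $i_j\neq s$. When $s=t$, Lemma \ref{2.2} shows that $\{-m_0,z_t^1\}$ is a class, which we call \emph{exceptional}. All other classes consist of trails. They are the sets $T^+_s(\mathbf e)$ of \cite[4.3]{J4}. By \eqref{ext} and Lemma \ref{2.2}, a class is unchanged when $N$ is replaced by a larger closed value.

The lexicographically least member of a non-exceptional class is its \emph{$\ell$-minimal} trail. It is a driving function (\cite[5.3]{J4}, or Section \ref{3} below). A member of the class is a \emph{false trail} if it is not in the envelope of this driving function.

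\section{Arc Diagrams}\label{3}

\subsection{}\label{3.1}

A \emph{diagram} $G$ on the vertices $0,1,\ldots,n$ is a finite multiset of arcs $(p,q)$ with $p<q$. Its \emph{degree} is $\mathbf a=(a_0,\ldots,a_n)$, where $a_k$ is the number of arcs with an end at $k$. It is \emph{non-crossing} if it contains no arcs $(p,q),(p',q')$ with $p<p'<q<q'$. Set
$$P_{pq}=Y_{p+1}+\cdots+Y_q,\qquad P_G=\prod_{(p,q)\in G}P_{pq}.$$

The monomial of $P_G$ with lexicographically least exponent is $\prod_{(p,q)\in G}Y_q$. It has coefficient $1$, and we call it the \emph{least monomial}. Together with $\mathbf a$ it records how many arcs close and open at each vertex. It therefore determines a non-crossing $G$, by matching brackets. So the $P_G$, for non-crossing $G$ of given degree, are linearly independent.

For $p<p'<q<q'$ one has $P_{pq}P_{p'q'}=P_{pp'}P_{qq'}+P_{pq'}P_{p'q}$. If the vertices are placed on a circle, both ways of uncrossing shorten the total length of the chords. Hence \emph{every $P_G$ is a sum of polynomials of non-crossing diagrams of the same degree} \cite{Ke}.

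\subsection{}\label{3.2}

Let $N$ be closed for $s$. Let $j_1<\cdots<j_n$ be the positions in $[0,N]$ carrying $s$, and put $Y_k=y_{j_k}$. Fix an $s$-class. Its contribution to $P_N$ is $T\prod_{i_j\neq s}y_j^{n_j}$, for a polynomial $T$ in the $Y_k$.

The $j_k$ cut the remaining positions into $n+1$ blocks. Let $E_0,\ldots,E_n$ be the products of the $e_{i_j}^{(n_j)}$ over these blocks, and put
\begin{equation}\label{a}
a_k=-\alpha_s^\vee(\operatorname{wt}E_k)+\delta_{k,0}\,\delta_{s,t}+\delta_{k,n}\,\alpha_s^\vee(\eta_N).
\end{equation}

\begin{lemma}
There are unique scalars $\mu_G$ such that $T=\sum_G\mu_GP_G$, the sum being over the non-crossing diagrams of degree $\mathbf a$.
\end{lemma}

\begin{proof}
Let $v_N^*$ be the form taking the coefficient of $v_N$. Consider $E_0v_0\in V$, the elements $E_1,\ldots,E_{n-1}$ of $U(\mathfrak g)$ under the adjoint action, and $v_N^*\circ E_n$ in the graded dual of $V$. They lie in integrable modules and have $h_s$-weights $-a_0,\ldots,-a_n$. All are killed by $f_s$, the last by \eqref{ext}. So the $k^{th}$ of them is the image of the lowest weight vector $X^{a_k}$ under an $SL(2)$-map from the binary forms of degree $a_k$ in $X,X'$.

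Set $x_k=Y_{k+1}+\cdots+Y_n$. Then
\begin{align*}
T&=v_N^*\big(E_n\exp(Y_ne_s)E_{n-1}\cdots\exp(Y_1e_s)E_0v_0\big)\\
&=(v_N^*\circ E_n)\Big(\big(\exp(x_{n-1}\operatorname{ad}e_s)E_{n-1}\big)\cdots\big(\exp(x_1\operatorname{ad}e_s)E_1\big)\exp(x_0e_s)E_0v_0\Big).
\end{align*}
This is the value of an invariant multilinear form on the $(X+x_kX')^{a_k}$. It is thus an invariant of multidegree $\mathbf a$ of the vectors $X+x_kX'$. By the first fundamental theorem for $SL(2)$ it is a polynomial in their determinants $x_p-x_q=P_{pq}$. Now apply \ref{3.1}.
\end{proof}

\subsection{}\label{3.3}

With the other exponents fixed as above, each monomial of $P_G$ defines a function through \eqref{zn}. Let $z_G$ come from the least monomial. Let $c_k$ be the number of arcs $(p,q)\in G$ with $p<k<q$.

\begin{lemma}
If $G$ is non-crossing, then $z_G$ is a driving function with coefficients $-c_k$, and the monomials of $P_G$ give exactly its envelope.
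\end{lemma}

\begin{proof}
A monomial arises by selecting an index $l\in(p,q]$ for each arc. By \eqref{zn} and \eqref{a}, its coefficient of $m_{j_k}$ is
$$-(a_0+\cdots+a_{k-1})+2(n_{j_1}+\cdots+n_{j_{k-1}})+n_{j_k}.$$
To this an arc contributes $-1$ if $p<k<l$, contributes $1$ if $l<k\leq q$, and otherwise contributes $0$. Taking $l=q$ gives the first assertion. A general selection adds to $z_G$ the $k^{th}$ face $c'_k$ times, where $c_k'$ counts the arcs with $l\leq k<q$.

Since $G$ is non-crossing, the non-empty interiors $\{p+1,\ldots,q-1\}$ of its arcs are the maximal intervals of the level sets $\{k:c_k\geq h\}$, $h\geq1$. Thus $\mathbf c'$ is obtained by choosing a final segment, possibly empty, of each of these intervals and adding their indicator functions. We show by induction on $n$ that such sums are precisely the integer solutions of \eqref{K}.

Let $k$ be the last index for $\prec$, so that $k^\pm=k\pm1$ and $c_k'$ occurs in no other line of \eqref{K}. Suppressing $k$ turns our intervals into those of the shorter sequence. Fix final segments for the latter. Every interval containing $k-1$ or $k+1$ contains $k$. In extending the segments, we must include $k$ in the $c'_{k-1}$ intervals where $k-1$ was included. We must exclude it in the $c_{k+1}-c'_{k+1}$ intervals which contain $k+1$ and where $k+1$ was excluded. These cases are disjoint, and in every other interval containing $k$ the choice is free. So $c'_k$ takes exactly the integer values from $c'_{k-1}$ to $c_k-c_{k+1}+c'_{k+1}$, as required.
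\end{proof}

\subsection{}\label{3.4}

Diagrams give a short proof of the invariance for which $S$-sets were designed in \cite{J2}. Let $(s,n)$ be the last occurrence of $s$ in $[1,N]$. Define $\tilde f_s$ on $\mathbb Z^N$ by adding $1$ to $m_s^h$, where $h\leq n$ is the least index at which $r_s^h$ is maximal.

\begin{lemma}
Let $z$ be a driving function of type $s$ on $\mathbb Z^N$ not involving $m_s^n$. Let $\psi$ be the maximum of its envelope, equivalently of its $S$-set.

(i) $\psi\circ\tilde f_s=\psi$.

(ii) At a point where $r_s^n\geq r_s^k$ for all $k\leq n$, the maximum is attained by a member of the $S$-set not involving $m_s^n$.
\end{lemma}

\begin{proof}
The level sets of $\mathbf c$ define a diagram as in \ref{3.3}. Up to a function involving no $m_s^k$, the maximum $\psi$ is the sum over its arcs of
$$\max_{p<l\leq q}r_s^l-\sum_{k>p}m_s^k-\sum_{k>q}m_s^k .$$
The operator $\tilde f_s$ raises $r_s^l$ by $2$, $1$ or $0$, according as $l<h$, $l=h$ or $l>h$. So the displayed expression is unchanged if $h\leq p$ or $h>q$. If $p<h\leq q$, the maximum is attained at $l=h$ both before and after, since beforehand $r_s^l<r_s^h$ for $l<h$. Again there is no change. This gives (i).

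For (ii), every arc ending at $n$ may select $l=n$. So the maximum is attained on the face $c'_{n-1}=0$ of $K(\mathbf c)$.
\end{proof}

\section{The Positivity Theorem}\label{4}

We shall prove that every $\mu_G$ lies in $\mathbb N$. Write $D\xi=d\xi/\xi$.

\subsection{}\label{4.1}

A \emph{seed} consists of algebraically independent variables $\xi_u$, each declared mutable or frozen, and a form $\Omega=\sum_{u<v}b_{uv}D\xi_u\wedge D\xi_v$, with $(b_{uv})$ integral and skew-symmetric. For mutable $v$ set $\hat y_v=\prod_u\xi_u^{b_{uv}}$. Mutation at $v$ keeps $\Omega$ and replaces $\xi_v$ by
\begin{equation}\label{mut}
\xi_v^{-1}(1+\hat y_v)\prod_u\xi_u^{\max(0,-b_{uv})}.
\end{equation}
Keeping $\Omega$ amounts to the usual matrix mutation \cite{GSV}. Terms of $\Omega$ involving only frozen variables play no role. A \emph{cluster monomial} is a monomial, with non-negative exponents, in the variables of a seed reached by mutations. We need two theorems.

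\medskip

$(C_1)$ \cite{LS}. A cluster monomial is a Laurent polynomial with coefficients in $\mathbb N$ in the variables of any seed of the mutation class.

\medskip

$(C_2)$ \cite{CKLP}. If it is not a monomial in the variables of that seed, each term of this Laurent polynomial has a negative exponent at some mutable variable.

\medskip

We also use the following observation. Multiply the mutable variables by Laurent monomials in a set $F$ of frozen variables, keeping $\Omega$. This changes neither the $\hat y_v$ nor their exponents $b_{uv}$ with $u\notin F$. By \eqref{mut}, all later seeds then change only by factors of the same kind. We say that the seeds agree \emph{up to $F$}.

Finally recall the seeds of a polygon \cite{GSV}, here with vertices $0<1<\cdots<n<\infty$. The variables $\Delta_{pq}$ satisfy $\Delta_{pq}\Delta_{p'q'}=\Delta_{pp'}\Delta_{qq'}+\Delta_{pq'}\Delta_{p'q}$ for $p<p'<q<q'$. Consequently
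\begin{equation}\label{pl}
\frac{\Delta_{pq}}{\Delta_{pr}\Delta_{qr}}=\sum_{k=p+1}^q\frac{\Delta_{k-1,k}}{\Delta_{k-1,r}\Delta_{kr}},\qquad p<q<r.
\end{equation}
A triangulation gives a seed whose mutable variables are its diagonals. Its form is the sum, over its triangles $p<q<r$, of
\begin{equation}\label{tri}
D\Delta_{pr}\wedge D\Delta_{qr}+(D\Delta_{qr}-D\Delta_{pr})\wedge D\Delta_{pq}.
\end{equation}
This sum is independent of the triangulation, and mutations are flips.

\subsection{}\label{4.2}

In \ref{4.2}--\ref{4.4} assume that $\mathfrak g$ is simply-laced, and write $s\sim u$ for adjacency. Let $n(s)$ be the number of occurrences of $s$ in $(i_0,\ldots,i_N)$. Introduce a \emph{row} of variables $\xi_{s,k}$, $0\leq k\leq n(s)$, for each $s$. Those with $0<k<n(s)$ are mutable. The frozen variables $\xi_{s,n(s)}$ are called \emph{final}.

Let $\xi_u(j)=\xi_{u,k}$, where $k$ counts the occurrences of $u$ before $j$. If $j_k$ is the $k^{th}$ position in $[0,N]$ carrying $s$, put
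$$\omega_{s,k}=\prod_{u\sim s}\xi_u(j_k),\qquad y_{j_k}=\frac{\omega_{s,k}}{\xi_{s,k-1}\xi_{s,k}} .$$
Each $y_j$ involves a variable absent from its predecessors, so the $y_j$ remain algebraically independent. Set $\Theta_N=\xi_{t,0}P_N$.

For $s\sim u$ let $\Omega_{su}=\sum_k(D\xi_{s,k}-D\xi_{s,k-1})\wedge D\xi_u(j_k)$. By telescoping, $\Omega_{su}-\Omega_{us}$ involves only frozen variables. Orient the edges of the Dynkin diagram in any way, and define a seed $\Sigma_N$ by
$$\Omega=\sum_{s,k}D\xi_{s,k-1}\wedge D\xi_{s,k}+\sum_{s\to u}\Omega_{su}.$$

Fix $s$ and write $n=n(s)$. Attach a polygon to row $s$ by $\Delta_{k\infty}=\xi_{s,k}$ and $\Delta_{k-1,k}=\omega_{s,k}$, the other $\Delta_{pq}$ being given by \eqref{pl}. Orient the edges at $s$ away from $s$. Then $\Omega$ is the sum of \eqref{tri} over the triangles $(k-1,k,\infty)$, plus terms free of row $s$.

Hence, for any triangulation, the $\hat y$ of a diagonal is the ratio of the two monomials on the right of its exchange relation. So mutation gives the flipped diagonal divided by the greatest common factor of these two monomials. This factor lies in the other rows.

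Suppose $N$ is closed for $s$, and put $d=\alpha_s^\vee(\eta_N)$. By \eqref{pl}, $P_{pq}=\Delta_{pq}/(\xi_{s,p}\xi_{s,q})$. By \eqref{a}, the exponent of $\xi_{s,k}$ in $\xi_{t,0}\prod_{i_j\neq s}y_j^{n_j}$ is $a_k-\delta_{k,n}d$. So Lemma \ref{3.2} gives
\begin{equation}\label{theta}
\Theta_N=\xi_{s,n}^{-d}\sum_{\text{classes}}Q\sum_G\mu_G\prod_{(p,q)\in G}\Delta_{pq},
\end{equation}
where $Q$ is a Laurent monomial in the other rows, depending on the class.

\subsection{}\label{4.3}

\begin{prop}
$\Theta_N$ is a cluster monomial for $\Sigma_N$ multiplied by a Laurent monomial in the final variables.
\end{prop}

\begin{proof}
We argue by induction, starting from $\Theta_0=\xi_{t,0}$. Let $s=i_N$, so that $d=d_N=a_n$. Taking the coefficient of $y_N^d$ removes the factors $P_{pn}$ from each $P_G$. Thus $\Theta_{N-1}$ is obtained from \eqref{theta} on replacing each $\Delta_{pn}/\xi_{s,n}$ by $\xi_{s,p}$.

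Let $\sigma$ be the substitution $\xi_{s,k}\mapsto\Delta_{kn}$, $0\leq k<n$, which fixes the other rows. Comparing \eqref{pl} for $r=\infty$ and for $r=n$, we see that $\sigma$ fixes $\Delta_{pq}$ for $q<n$. Therefore
\begin{equation}\label{rec}
\Theta_N=\xi_{s,n}^{-d}\,\sigma(\Theta_{N-1}).
\end{equation}

Mutate $\Sigma_N$ at $\xi_{s,n-1},\ldots,\xi_{s,1}$ in this order. The exchange relations of the polygon are
$$\xi_{s,k}\Delta_{k-1,n}=\omega_{s,k}\xi_{s,n}+\xi_{s,k-1}\Delta_{kn}.$$
A common factor can occur on the right only for $k=n-1$. It then divides $\Delta_{n-1,n}=\omega_{s,n}$, which is a product of final variables because $i_N=s$. So, up to final variables, we reach the seed $\Sigma'$ whose diagonals all end at $n$.

The substitution $\sigma$ sends the non-final variables of $\Sigma_{N-1}$ to distinct non-final variables of $\Sigma'$, mutable ones going to mutable ones. It sends final variables to monomials in final variables. It takes the triangles $(k-1,k,\infty)$ of $\Sigma_{N-1}$ to the triangles $(k-1,k,n)$ of $\Sigma'$, and it fixes the terms of $\Omega$ free of row $s$. The one remaining triangle $(0,n,\infty)$ involves the image of no mutable variable. Hence $\sigma(\hat y_v)=\hat y_{\sigma(v)}$ for every mutable $v$ of $\Sigma_{N-1}$.

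By \eqref{mut} and the observation in \ref{4.1}, $\sigma$ therefore commutes with all sequences of mutations of $\Sigma_{N-1}$, up to final variables. The assertion now follows from \eqref{rec}.
\end{proof}

\subsection{}\label{4.4}

Let $U\subset I$ be a set of pairwise non-adjacent letters, for each of which $N$ is closed. Fix the $n_j$ with $i_j\notin U$. This fixes the degree \eqref{a} for each $u\in U$. Apply Lemma \ref{3.2} to each $u$. Up to a monomial, the corresponding part of $P_N$ is then $\sum_{\mathbf G}\mu_{\mathbf G}\prod_{u\in U}P_{G_u}$, where $\mathbf G=(G_u)$ runs over the families of non-crossing diagrams of these degrees.

\begin{lemma}
One has $\mu_{\mathbf G}\in\mathbb N$.
\end{lemma}

\begin{proof}
For each $u\in U$ choose a triangulation of its polygon containing the arcs of $G_u$. Treat all variables other than the diagonals of these polygons as frozen. Up to these, the triangulations give a seed in the mutation class of $\Sigma_N$.

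As in \eqref{theta}, $\Theta_N$ is a sum of terms, each consisting of a scalar $\mu_{\mathbf G'}$, a Laurent monomial in frozen variables, and a cluster monomial of the polygons. The terms, stripped of their scalars, are linearly independent, since the $y_j$ are algebraically independent.

Those terms whose arcs all lie in the chosen triangulations are thus distinct Laurent monomials in the chosen seed, with no negative exponent on a diagonal. By $(C_2)$ the other terms contribute no monomial of this kind. So $\mu_{\mathbf G}$ is a coefficient in the Laurent expansion of $\Theta_N$ in this seed. It lies in $\mathbb N$ by Proposition \ref{4.3} and $(C_1)$.
\end{proof}

\subsection{}\label{4.5}

Now let $\mathfrak g$ be arbitrary.

\begin{prop}
The scalars $\mu_G$ of Lemma \ref{3.2} lie in $\mathbb N$.
\end{prop}

\begin{proof}
Starting from a root $o$ of colour $t$, grow a tree $\Gamma$ coloured by $I$ in which a vertex of colour $j$ has $-\alpha_i^\vee(\alpha_j)$ neighbours of each colour $i\neq j$, and none of colour $j$. This is possible because $\alpha_i^\vee(\alpha_j)$ and $\alpha_j^\vee(\alpha_i)$ vanish together. Each finite subtree containing $o$ defines a simply-laced algebra. Let $\tilde V$ be the union of their simple modules of lowest weight $-\varpi_o$, with lowest weight vector $\tilde v_0$.

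Let $\bar e_i,\bar f_i,\bar h_i$ be the sums of the $e_u,f_u,h_u$ over the vertices $u$ of colour $i$. On any vector only finitely many terms are non-zero, and $\bar e_i,\bar f_i$ are locally nilpotent. By construction
$$[\bar e_i,\bar f_j]=\delta_{ij}\bar h_i,\qquad[\bar h_i,\bar e_j]=\alpha_i^\vee(\alpha_j)\bar e_j,\qquad[\bar h_i,\bar f_j]=-\alpha_i^\vee(\alpha_j)\bar f_j,$$
while $\bar f_i\tilde v_0=0$ and $\bar h_i\tilde v_0=-\delta_{it}\tilde v_0$. The colouring grades $\tilde V$ by $-\varpi_t+\mathbb N\pi$. By $\mathfrak{sl}(2)$ theory, pieces of $W$-conjugate degrees are isomorphic. So the piece of degree $\eta_j$ is a line, spanned by $\tilde v_j=\bar e_{i_j}^{(d_j)}\tilde v_{j-1}$, and \eqref{ext} holds for $\tilde V$.

In particular $\bar f_{i_j}\tilde v_{j-1}=0$ and $\bar e_s\tilde v_N=0$. The $\tilde v_j$ are weight vectors for the tree, so every $f_u$ of colour $i_j$ kills $\tilde v_{j-1}$, and every $e_u$ of colour $s$ kills $\tilde v_N$.

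In $V$ one has
$$f_{i_1}^{(d_1)}\cdots f_{i_N}^{(d_N)}e_{i_N}^{(n_N)}\cdots e_{i_0}^{(n_0)}v_0=\mu(\mathbf n)v_0$$
whenever $\gamma_{N+1}=\eta_N$. The left side can be evaluated from the relations just listed alone. Hence $P_N$ may equally be computed in $\tilde V$.

Choose a finite subtree containing $o$, the vertices whose simple roots are needed to reach $\tilde v_N$, and all their neighbours. Replace each $i_j$, $j\geq1$, by the list of the vertices of that colour in this subtree. By the above the new word is admissible for $o$, and its end is closed for every vertex of colour $s$. Its polynomial becomes $P_N$ when the variables within each list are equated.

Apply Lemma \ref{4.4}, taking for $U$ the vertices of colour $s$. After equating variables, $\prod_uP_{G_u}$ is the polynomial of the superposition of the $G_u$. (If $s=t$ and $u\neq o$, the vertices of $G_u$ are first shifted by one, since $u$ does not occur at position $0$.) As $\bar h_s=\sum_uh_u$, this superposition has the degree \eqref{a}. Thus $T$ is a sum of polynomials of diagrams of degree $\mathbf a$, possibly with crossings. We conclude by \ref{3.1}.
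\end{proof}

\subsection{}\label{4.6}

Let $P_G^-$ be the product of the $P_{pq}$ over the arcs of $G$ with $q<n$.

\begin{thm}
Let $\mathfrak g$, $t$ and the admissible word $J$ be arbitrary, and let $N$ be closed for $s$.

(i) The polynomial of each $s$-class is $\sum_G\mu_GP_G$, with $G$ non-crossing and $\mu_G\in\mathbb N$. In particular $\mu(\mathbf n)$ is a positive integer for every trail.

(ii) Each $s$-class is the union of the envelopes of the $z_G$ with $\mu_G>0$, formed for the word $(i_0,\ldots,i_N)$. Unless the class is exceptional, these are envelopes for $J$. Thus $\mathscr K^N_t$, with $z_t^1$ removed if $s=t$, is a union of envelopes of $S$-sets of type $s$.

(iii) If $s=i_N$, then $P_N$ is obtained from $P_{N-1}$ by the following rule, starting from $P_0=1$. Group the terms of $P_{N-1}$ according to their exponents at the letters other than $s$; these give $\mathbf a$ by \eqref{a}. In each group take the lexicographically least monomial, with its coefficient $\mu$, and find $G$ by matching brackets. Subtract $\mu P_G^-$, record $\mu P_G$, and repeat until nothing is left. No negative coefficient ever appears, and the recorded terms add up to the corresponding part of $P_N$.
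\end{thm}

\begin{proof}
Part (i) is Lemma \ref{3.2} with Proposition \ref{4.5}. There is thus no cancellation, and (ii) follows from Lemma \ref{3.3}, since a trail does not involve $m_0$. For (iii), the group in question is $\sum_G\mu_GP_G^-$. The least monomials of the $P_G^-$ are distinct and have coefficient $1$.
\end{proof}

\textbf{Remark}. A class carried by a single diagram has no false trails, and (ii) is then the conclusion of \cite[Thm. 7.6]{J4}.

\section{Dual Kashiwara Parameters and Facets}\label{5}

From now on $J$ is reduced.

\subsection{}\label{5.1}

We recall the embedding theorem, due to Kashiwara \cite{Ka} and extended to all Kac-Moody algebras in \cite[Sect. 2]{J1}. Any word, reduced or not, in which every letter occurs infinitely often gives finitely supported co-ordinates $m_j\in\mathbb N$ on $B(\infty)$, all zero at $b_\infty$. They have the following properties.

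One has $\varepsilon_s=\max_kr_s^k$ and $\varphi_s=\varepsilon_s-\sum_j\alpha_{i_j}^\vee(\alpha_s)m_j$. The operator $\tilde f_s$ adds $1$ to $m_s^k$ for the least $k$ attaining this maximum. A sequence $(m_1,m_2,\ldots)$ belongs to an element $b$ if and only if $m_1\geq0$ and $(m_2,\ldots)$ belongs, for the shifted word, to an element on which $\varepsilon^\star_{i_1}$ vanishes. In that case $\varepsilon^\star_{i_1}(b)=m_1$.

Given a finite word $\mathbf i=(i_1,\ldots,i_N)$, continue it in any way. Let $B_{\mathbf i}$, or $B^N$, be the set of elements whose co-ordinates vanish beyond $N$. Put $s=i_N$. On $B^N$ one has $0\leq m_N=r_N\leq\varepsilon_s$. So $B^N$ is stable under $\tilde f_s$, which acts as in \ref{3.4}, and $\tilde e_s^{\max}$ maps $B^N$ into $B^{N-1}$. Hence
\begin{equation}\label{dem}
B_{\mathbf i}=\{\tilde f_{i_N}^{k_N}\cdots\tilde f_{i_1}^{k_1}b_\infty:k_j\in\mathbb N\},
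\end{equation}
and neither this set nor its co-ordinates depend on the continuation. We set $B_J(\infty)=\bigcup_NB^N$. This is all of $B(\infty)$ when $J$ is \emph{complete}, meaning that it is a reduced word for $w_0$ or contains every letter infinitely often.

\subsection{}\label{5.2}

Let $\Phi_N=\max_{z\in\mathscr K^N_t}z$, taken to be $-\infty$ if $N<(t,1)$.

\begin{thm}
For any Kac-Moody algebra, any reduced word and any $t\in I$, one has $\varepsilon^\star_t=\max(0,\Phi_N)$ on $B^N$. If $J$ is complete, then
$$\varepsilon_t^\star(b)=\max_{z\in\mathscr K^{BZ}_t}z(b)\qquad\text{for all }b\in B_J(\infty).$$
\end{thm}

\begin{proof}
Consider the following rules for a function $\psi$:
\begin{equation}\label{rule}
\psi(\tilde f_sb)=\psi(b)\quad(s\neq t),\qquad\psi(\tilde f_tb)=\max\big(\psi(b),1-\varphi_t(b)\big).
\end{equation}
By \ref{5.1}, $-\varphi_t=z_t^1+r_t^1-\varepsilon_t\leq z^1_t$. Equality holds exactly when $\tilde f_t$ acts at $(t,1)$. In that case $z_t^1$ increases by $1$, and otherwise it is unchanged. So $z_t^1$ obeys the rule for $t$. For a word beginning with $t$, the function $z_t^1$ is $m_1=\varepsilon_t^\star$. So $\varepsilon_t^\star$ obeys all the rules. By Theorem \ref{4.6}(ii) and Lemma \ref{3.4}(i), $\Phi_N$ obeys the rule for $s$ whenever $N$ is closed for $s$ and $b,\tilde f_sb\in B^N$.

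We prove the first assertion by induction, the case $N=0$ being trivial. Let $s=i_N$. Both sides obey the rule for $s$ on $B^N$, so it suffices to compare them at an element $b$ with $\varepsilon_s(b)=0$. Then $b\in B^{N-1}$, and $r_N(b)=0$ is the largest of the $r_s^k(b)$. If $N\neq(t,1)$, Lemma \ref{3.4}(ii) gives $\Phi_N(b)=\Phi_{N-1}(b)$. If $N=(t,1)$, then $\Phi_N(b)=z_t^1(b)\leq0$. In both cases the induction hypothesis applies.

Suppose $J$ is complete. Given $b$ and $s$, either $N=\ell(w_0)$ or arbitrarily large $N$ are closed for $s$ and satisfy $b,\tilde f_sb\in B^N$. So $\sup_N\Phi_N$ obeys \eqref{rule}. It vanishes at $b_\infty$, and hence equals $\varepsilon_t^\star$. Being a finite supremum of integers, it is attained.
\end{proof}

\textbf{Remark}. The identity of \cite[Thm. 8.7]{J4} also holds unconditionally, by Theorem \ref{4.6}(ii), provided the $S$-sets of all the $z_G$ with $\mu_G>0$ are used.

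\subsection{}\label{5.3}

Fix a reduced word $\mathbf i=(i_1,\ldots,i_N)$. For $1\leq j\leq N$, apply Section \ref{2} to the word $(i_{j+1},\ldots,i_N)$ with $t=i_j$, letting $j$ serve as position $0$. Let $L_j$ be the resulting set of functions \eqref{zn}. It consists of $-m_j$ and the trails, and it is computed by Theorem \ref{4.6}(iii). Put
$$C_{\mathbf i}=\{m\in\mathbb R^N:z(m)\leq0\text{ for all }z\in L_1\cup\cdots\cup L_N\}.$$

\begin{cor}
$B_{\mathbf i}=C_{\mathbf i}\cap\mathbb Z^N$.
\end{cor}

\begin{proof}
By induction, $L_2,\ldots,L_N$ cut out $B_{(i_2,\ldots,i_N)}$. By Theorem \ref{5.2}, the inequalities from $L_1$ then say that $m_1\geq0$ and that $\varepsilon^\star_{i_1}$ vanishes on $(m_2,\ldots,m_N)$. Conclude by \ref{5.1}.
\end{proof}

\subsection{}\label{5.4}

Let $\mathbf i\setminus j$ be the word with its $j^{th}$ letter omitted. Call $j$ \emph{removable} if $\mathbf i\setminus j$ is reduced. Let $\beta_j$ be the positive root $w_{j-1}^{-1}\alpha_{i_j}$, and define a linear map $\deg$ on linear functions by $\deg m_j=\beta_j$. Part (ii) below is a known property of inversion sets (cf. \cite{Dy}); we include a proof.

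\begin{lemma}
(i) Every $z\in\mathscr K^N_t$ has degree $\alpha_t$, and every $z\in L_j$ has degree $-\beta_j$.

(ii) If $j$ is removable, $\beta_j$ is not a non-negative combination of the other $\beta_k$.
\end{lemma}

\begin{proof}
One has $w_{j-1}^{-1}\alpha_s-w_j^{-1}\alpha_s=\alpha_{i_j}^\vee(\alpha_s)\beta_j$. Summing gives $\deg z_t^1=\alpha_t$ and $\deg r_s^k=-w_N^{-1}\alpha_s$. Hence faces have degree $0$. The members of $L_j$ differ from $-m_j$ by combinations of faces, and (i) follows.

Suppose $\beta_j=A+B$, where $A$ and $B$ are non-negative combinations of the $\beta_k$ with $k<j$ and $k>j$ respectively. The roots attached to $\mathbf i\setminus j$ are the $\beta_k$, $k<j$, and the $s_{\beta_j}\beta_k$, $k>j$. They are positive, and $w'=w_Ns_{\beta_j}$ makes them negative. Now $A+s_{\beta_j}B$ is a non-trivial non-negative combination of these roots and is a multiple of $\beta_j$. So the multiple is positive and $w'\beta_j$ is negative. But $w'\beta_j=-w_N\beta_j$ is positive.
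\end{proof}

Let $m^\rho\in\mathbb N^N$ have as co-ordinates the heights of the $\beta_j$. By (i) it is interior to $C_{\mathbf i}$, and every trail in $\mathscr K^N_t$ takes the value $1$ on it.

\subsection{}\label{5.5}

Write $E(L)$ for the set of extremal points of the convex hull of $L$.

\begin{thm}
(i) The inequalities $z\leq0$, for $j$ removable and $z\in E(L_j)$, define $C_{\mathbf i}$ and are in bijection with its facets.

(ii) For each $z\in E(\mathscr K^N_t)$ there is an element $b\in B^N$ at which $z(b)$ is positive and strictly exceeds the value of every other trail in $\mathscr K^N_t$. So $E(\mathscr K_t^N)$ is the least set of trails from which Theorem \ref{5.2} computes $\varepsilon_t^\star$ on $B^N$.
\end{thm}

\begin{proof}
Set $\psi_j^N=\max_{z\in L_j}z$. For $N>j$ and $s=i_N$, Theorem \ref{4.6}(ii) writes $L_j$ as a union of envelopes of type $s$ for the word $(i_j,\ldots,i_N)$, and so also for $\mathbf i$. Lemma \ref{3.4} then gives $\psi_j^N(b)=\psi_j^{N-1}(\tilde e_s^{\max}b)$ on $B^N$. Since $\psi_j^j=-m_j$, we see that $\psi_j^N(b)=0$ if and only if $\tilde e_{i_{j+1}}^{\max}\cdots\tilde e_{i_N}^{\max}b\in B^{j-1}$. By \ref{5.1} this means
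\begin{equation}\label{bd}
\psi_j^N(b)=0\iff b\in B_{\mathbf i\setminus j}.
\end{equation}

The set \eqref{dem} is unchanged on replacing two equal adjacent letters by one. It is also unchanged by a braid move. Indeed, the rank two isomorphisms of \cite{Na} realize such a move by a change of the co-ordinates concerned which leaves all others alone. Hence $B_{\mathbf i\setminus j}$ is the set attached to any reduced word of a certain $u<w_N$. Choose $w'$ of length $N-1$ with $u\leq w'<w_N$ in the Bruhat order. Then $w'$ has a reduced word $\mathbf i\setminus k$, and this has a reduced word of $u$ as a subword. Thus $B_{\mathbf i\setminus j}\subset B_{\mathbf i\setminus k}$ with $k$ removable.

The cone $C_{\mathbf i}$ is rational and of full dimension. Take an integer point $b$ in the relative interior of a facet. Some $\psi_j^N$ vanishes at $b$. By \eqref{bd} and the last paragraph, so does $\psi_k^N$ for some removable $k$. Therefore some $z\in E(L_k)$ vanishes at $b$, and it defines the facet. So the stated inequalities suffice.

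Suppose one of them, say $z\in E(L_j)$, were redundant. By Farkas' lemma it would be a non-negative combination of the others. Taking degrees gives $\beta_j=\sum_kx_k\beta_k$, where $x_k$ is the sum of the coefficients used on $L_k$. Lemma \ref{5.4}(ii) excludes $x_j<1$. As the roots are positive, $x_j=1$ and the other $x_k$ vanish. Then $z$ is a convex combination of other members of $L_j$, which is absurd. This proves (i).

For (ii), take $m\in\mathbb Z^N$ at which $z$ strictly exceeds the other trails, and add a large multiple of $m^\rho$.
\end{proof}

\section{False Trails}\label{6}

\subsection{}\label{6.1}

\begin{lemma}
(i) Suppose $N=(u,2)$, and $z\in\mathscr K_t^N$ has coefficients $-c<0$ and $0$ at $m_u^1$ and $m_u^2$. Then $z+r_u^1-r_u^2$ is a trail.

(ii) Suppose $N=(s,3)$ with $s\neq t$. Let $z,z'\in\mathscr K_t^{N-1}$ lie in the same $s$-class. If $z$ does not involve $m_s^1$, while $z'$ has negative coefficients at $m_s^1$ and $m_s^2$, then $z$ is false.
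\end{lemma}

\begin{proof}
In (i), the members of the $u$-class of $z$ differ by multiples of $r_u^1-r_u^2$. So $z$ is the only one not involving $m_u^2$. By Theorem \ref{4.6}(ii), the class is the envelope of $z$.

In (ii), none of $z$, $z'$ and the $\ell$-minimal trail involves $m_s^3$. So the first two arise from the third by adding non-negative multiples of $r_s^1-r_s^2$. From $z'$ we get $c_1,c_2>0$, and $z$ corresponds to $(c_1',c_2')=(c_1,0)$. But when $c_2'=0$, \eqref{K} requires $c_1'\leq\max(0,c_1-c_2)<c_1$.
\end{proof}

\subsection{}\label{6.2}

\begin{thm}
Let $\mathfrak g$ be indecomposable. False trails are absent for all reduced words and all $t\in I$ if and only if $\mathfrak g$ is of type $A_r$ or $B_2$.
\end{thm}

\begin{proof}
In type $B_2$ no letter occurs more than twice, so a class contains just one $z_G$, as in \ref{6.1}(i). In type $A_r$ the module $V$ is minuscule. For the trail $z_G$, the integer $-\alpha_s^\vee(\gamma_{j_k})$ counts the arcs with $p<k\leq q$, so it is $0$ or $1$. Its parity is fixed by the class. Hence the $\gamma_{j_k}$ are determined, and again there is just one $z_G$. In both cases Theorem \ref{4.6}(ii) excludes false trails.

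For the converse we use two constructions.

\medskip

\textbf{Cycles.} Suppose the Dynkin diagram contains a cycle $t,u_1,\ldots,u_r,u,s$, with $r\geq0$. Let $U$ stand for $u_1,\ldots,u_r$, and take
$$J=(U,s,u,t,U,s,u,s).$$
Let $\eta$ be the weight $\eta_j$ reached at the end of the second $U$. Both $\lambda_s=-\alpha_s^\vee(\eta)$ and $\lambda_u=-\alpha_u^\vee(\eta)$ are positive. Put $b=-\alpha_s^\vee(\alpha_u)$ and $b'=-\alpha_u^\vee(\alpha_s)$. The letters before $t$ are distinct. From $t$ onwards all $d_j$ are positive, the last being $b(\lambda_u+b'\lambda_s)-\lambda_s$. So $J$ is reduced.

For $0\leq k\leq\lambda_s$ there is a trail which reaches $\eta$ at the end of the first $U$, has exponents $k$ and $\lambda_s-k$ at $(s,1)$ and $(s,2)$, and has zero exponents in between. It trivializes at $(s,2)$, and its coefficient of $m_u^1$ is $-\lambda_u-kb'<0$. By Lemma \ref{6.1}(i) we may add $r_u^1-r_u^2$. The resulting trails lie in one $s$-class and have coefficients $k-\lambda_s$ and $k-b$ at $m_s^1$ and $m_s^2$. Taking $k=\lambda_s$ and $k=0$ in Lemma \ref{6.1}(ii) gives a false trail.

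\medskip

\textbf{Stars.} Now suppose the diagram is a tree. For a vertex $t$, let $U$ be the list of its neighbours, which commute with one another. Put
$$b_u=-\alpha_u^\vee(\alpha_t),\qquad b_u'=-\alpha_t^\vee(\alpha_u),\qquad\nu=\sum_{u\in U}b_ub_u'.$$
If $\nu\leq2$ at every vertex, then $\mathfrak g$ is of type $A_r$ or $B_2$. Otherwise we can choose $t$ and $s\in U$ with
\begin{equation}\label{star}
\nu-b_s'\geq2.
\end{equation}
Indeed, start with $\nu\geq3$. If $|U|\geq3$, any $s$ will do. If $|U|=2$, choose $s$ with $b_sb_s'$ least. If $U=\{s\}$, interchange $s$ and $t$ if necessary so that $b_s\geq b_s'$; then $(b_s-1)b'_s\geq2$.

Take $J=(U,t,U,t,s)$. From the first $t$ onwards the $d_j$ are $1$, the $b_u$, $\nu-1$ and $b_s(\nu-2)$. All are positive, so $J$ is reduced.

For $k\in\{b_s-1,b_s\}$, take exponent $k$ at $(s,1)$ and $b_u$ at the other letters of the first $U$. Then take zero exponents up to the end of the second $U$, except for $b_s-k$ at $(s,2)$. This is a trail trivializing there. Its coefficient of $m_t^1$ is $1-\nu+(b_s-k)b_s'$, which is negative by \eqref{star}. By Lemma \ref{6.1}(i) we may add $r_t^1-r_t^2$. The two resulting trails lie in one $s$-class, and have coefficient $k-b_s$ at both $m_s^1$ and $m_s^2$. By Lemma \ref{6.1}(ii), the one with $k=b_s$ is false.
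\end{proof}

By \ref{2.5} these trails remain false in any reduced continuation of the words used.

\subsection{}\label{6.3}

One might still hope that false trails are never needed in computing maxima. This also fails.

\begin{prop}
In types $B_4$, $C_4$ and $D_5$ there is a reduced word for $w_0$ for which a false trail is an extremal point of $\mathscr K_3^{BZ}$. Consequently the conclusions of \cite[Cor. 8.6, Thm. 8.7]{J4}, which use only the $S$-sets of $\ell$-minimal trails, fail for this word.
\end{prop}

\begin{proof}
In types $B_4$ and $C_4$ use the usual co-ordinates, in which $s_1,s_2,s_3$ are adjacent transpositions, $s_4$ changes the last sign, and $\varpi_3=(1,1,1,0)$. Take $t=3$, and let $J$ begin with
$$(4,2,3,4,\ 2,1,2,3,2,4,3,\ 2).$$
These letters take $(-4,-3,-2,-1)$ to $(1,4,3,-2)$, each adding a positive multiple of a simple root. So the word is reduced. One finds $\eta_{11}=\eta_{12}=(0,1,1,-1)$.

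Consider the trails which trivialize at $11$ and whose weights $\gamma_1,\ldots,\gamma_5$ are
$$(-1,-1,0,-1),\ \ (-1,-1,0,1),\ \ (-1,0,-1,1),\ \ (-1,0,1,-1),\ \ (-1,0,1,1).$$
All the prescribed weights lie in $-W\varpi_3$, so these trails are the ones on a certain face of the convex hull of $\mathscr K_3^{BZ}$. They have $n_{10}=0$, because $\eta_{11}=s_3s_2s_1\gamma_5$.

For the subalgebra $\mathfrak{sl}(4)$ on the letters $1,2,3$, the vector of weight $\gamma_5$ is a lowest weight vector of weight $-\varpi_1-\varpi_2$. Realize it in the tensor product of the two fundamental modules. There the extremal vectors for $s_3s_2s_1$ are reached only by $e_3e_2e_1$ and $e_3e_2$ respectively. So, up to a monomial, the trails considered have polynomial
$$y_6\,(y_7y_8+y_7y_{11}+y_9y_{11})\,\big((y_5+y_7)y_8+(y_5+y_7+y_9)y_{11}\big).$$
Give $y_5,y_9,y_8$ weights $3,2,1$, and the other variables weight $0$. The unique term of greatest weight is $y_5y_6y_8y_9y_{11}$. The corresponding trail $z$ is therefore extremal.

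Every member of the $2$-class of $z$ has $n_3=2$. This forces $n_2=1$, since $\alpha_2^\vee(\gamma_2)=\alpha_3^\vee(\gamma_2)=-1$. So the whole class lies on our face, and it is given by the coefficient of $y_6y_8y_{11}$, namely
$$2y_7(y_5+y_7+y_9)+y_5y_9 .$$
The $\ell$-minimal trail corresponds to $y_7y_9$. Its coefficients at the positions $2,5,7,9,12$ are $0,-1,-1,0,0$, so its envelope is the support of the first summand. Hence $z$, which corresponds to $y_5y_9$, is false.

By Theorem \ref{5.5}(ii), $z$ strictly exceeds all other trails at some point of $B_J(\infty)$. This gives the last assertion. In type $D_5$, replace the letter $4$ by the pair $4,5$ and append a fifth co-ordinate equal to zero. The computation is the same.
\end{proof}

\section{Giant $S$-sets}\label{7}

\subsection{}\label{7.1}

We use a weaker definition than \cite[8.1]{J4}, allowing overlaps and arbitrary driving functions. A \emph{giant $S$-set} is a subset $Z\subset X_t$ containing $z_t^1$, such that $Z\setminus\{z_t^1\}$ is a union of $S$-sets of type $t$, and $Z$ is a union of $S$-sets of type $s$ for each $s\neq t$. Let $Z^N$ consist of its members involving only $m_1,\ldots,m_N$.

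\begin{prop}
If $Z$ is a giant $S$-set, then $Z^N$ and $\mathscr K_t^N$ have the same convex hull for all $N$. In particular $Z$ contains $E(\mathscr K^N_t)$.
\end{prop}

\begin{proof}
For $z\in X_t$, consider $(t,1)$ together with the right ends of the faces occurring in $z-z_t^1$. The last non-zero coefficient of $z$ sits at the largest of these positions, and it is positive.

Let $s=i_N$, and let $z\in Z^N$ lie in an $S$-set of type $s$ contained in $Z$. Its driving function lies in $X_t$ and is obtained from $z$ by removing faces. So it belongs to $Z^N$, and its coefficient of $m_N$ is non-negative, hence zero. The whole $S$-set then lies in $Z^N$. This shows also that $Z^{(t,1)}=\{z_t^1\}$, while $Z^N$ is empty for $N<(t,1)$.

Let $N>(t,1)$ and $m\in\mathbb Z^N$. The operator $\tilde f_s$ of \ref{3.4} is inverted by lowering $m_s^h$ for the greatest $h$ maximizing $r_s^h$. Unless $(s,h)=N$, this lowers the maximum and fixes $r_N$. Hence $m=\tilde f_s^km'$ for some $k\geq0$, where $r_N(m')$ is the largest of the $r_s^h(m')$. If $s=t$, then $z_t^1(m')\leq z_t^1(m)$. So Lemma \ref{3.4} gives, for every $s$,
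$$\sup_{z\in Z^N}z(m)=\max\Big(z_t^1(m),\ \sup_{z\in Z^{N-1}}z(m')\Big).$$
By Theorem \ref{4.6}(ii) the same recursion holds for the $\mathscr K^N_t$. By induction the two sets have the same support function. In particular $Z^N$ is a bounded set of integer points, hence finite, and the assertion follows.
\end{proof}

\subsection{}\label{7.2}

We use the numbering of Bourbaki.

\begin{thm}
In type $F_4$, with $J=(3,4,1,2)^6$ and $t=2$, there is no giant $S$-set. The same holds in type $E_6$ with $J=(3,5,1,6,2,4)^6$ and $t=4$. It holds likewise for any $\mathfrak g$ whose diagram contains one of these as a full subdiagram, and any $J$ beginning with the corresponding word.
\end{thm}

\begin{proof}
Up to commuting letters, both words are the bipartite reduced words for $w_0$. Consider $F_4$, and record a weight by its values on $\alpha_1^\vee,\ldots,\alpha_4^\vee$. Then
$$\alpha_1=(2,-1,0,0),\quad\alpha_2=(-1,2,-2,0),\quad\alpha_3=(0,-1,2,-1),\quad\alpha_4=(0,0,-1,2).$$
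One computes $(d_4,\ldots,d_{14})=(1,2,2,1,2,4,2,1,3,4,2)$ and
$$\eta_4=-s_2\varpi_2,\qquad\eta_{10}=(-1,-2,2,2),\qquad\eta_{14}=(-2,-1,2,2).$$

As $J$ has period $4$, there is a trail with $\gamma_{j+1}=\eta_{j+4}$ for $0\leq j\leq10$ and $n_{11}=\cdots=n_{14}=0$. It trivializes at $14$, and its function is
$$z_0=-2m_{11}-m_{12}+2m_{13}+2m_{14}.$$
All its weights lie in $-W\varpi_2$, so it is an extremal point. Write $A_j=r_j-r_{j+4}$. The faces $A_{11}$, of type $1$, and $A_{12}$, of type $2$, are
$$A_{11}=m_{11}-m_{12}+m_{15},\qquad A_{12}=m_{12}-2m_{13}-m_{15}+m_{16}.$$
Set
\begin{align*}
z_1&=z_0+A_{12}=-2m_{11}+2m_{14}-m_{15}+m_{16},\\
z_2&=z_1+A_{11}=-m_{11}-m_{12}+2m_{14}+m_{16}.
\end{align*}

Suppose $Z$ is a giant $S$-set. By Proposition \ref{7.1}, $z_0\in Z$, and the weights $\gamma_j$ of any member of $Z$ lie in the convex hull of the weights of $V$.

\medskip

\textbf{Claim.} Suppose a member of $Z$ is obtained from some $z_i$ by removing faces of a single type $s\in\{1,2\}$. Then only faces occurring in $z_i-z_0$ are removed, each at most once.

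\medskip

Indeed, each $z_i$ has $\gamma_7=\eta_{10}$ and $\gamma_{11}=\eta_{14}$. Both weights are negative on $\alpha_1^\vee$ and $\alpha_2^\vee$. Removing $A_3$ or $A_4$ would lower the first by a multiple of $\alpha_s$, and removing $A_7$ or $A_8$ would so lower the second. Both are forbidden by \eqref{ext}. No $A_j$ with $j\geq11$ occurs in $z_0-z_t^1$, since $z_0$ stops at $m_{14}$. As $Z\subset X_t$, the claim follows.

By the claim, an $S$-set of type $2$ in $Z$ containing $z_0$ has driving function $z_0$. It is $\{z_0,z_1\}$, so $z_1\in Z$.

Similarly, an $S$-set of type $1$ in $Z$ containing $z_1$ has driving function $z_1$, with $\mathbf c=(0,0,2,1)$. By \eqref{K}, its polytope consists of the $z_1+xA_{11}+x'A_{15}$ with $0\leq x'\leq1$ and $0\leq x\leq x'+1$. The point $(x,x')=(1,0)$ is extremal, so $z_2\in Z$.

Finally take an $S$-set of type $2$ in $Z$ containing $z_2$. By the claim its driving function is $z_2$ or $z_2-A_{12}$. The first is impossible, because $z_2$ has a positive coefficient at $m_{16}$. The second has $\mathbf c=(0,0,2)$, so its $S$-set is $\{z_2-A_{12},\,z_2+A_{12}\}$. This does not contain $z_2$, a contradiction.

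The word for $E_6$ comes from replacing the letters $1,2,3,4$ by the blocks $(2)$, $(4)$, $(3,5)$, $(1,6)$. At the ends of blocks, the $\eta_j$ take on $\alpha_2^\vee,\alpha_4^\vee$ the values found above on $\alpha_1^\vee,\alpha_2^\vee$. The argument uses only these values and the simple edge between the two nodes, so it carries over. It is also unaffected by enlarging the diagram and continuing the word.
\end{proof}

\section{Index of Notation}\label{8}

The main symbols are listed under the subsection which introduces them.

\medskip

\ref{1.1}. $\mathfrak g$, $\pi$, $\varpi_i$, $W$, $B(\infty)$, $J$, $m_j$, $\varepsilon_t^\star$.

\ref{2.1}. $V$, $w_j$, $\eta_j$, $d_j$, $(s,k)$, $v_j$, $P_N$, $\mu(\mathbf n)$, $\gamma_j$, $\mathscr K_t^N$, $\mathscr K_t^{BZ}$.

\ref{2.3}. $r_j$, $m_s^k$, $r_s^k$, $z^{\mathbf n}$, $z_t^1$, $X_t$.

\ref{2.4}. $\mathbf c$, $K(\mathbf c)$.

\ref{3.1}--\ref{3.3}. $G$, $\mathbf a$, $P_{pq}$, $P_G$, $j_k$, $Y_k$, $\mu_G$, $z_G$.

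\ref{4.1}, \ref{4.2}. $\Omega$, $\hat y_v$, $\Delta_{pq}$, $\xi_{s,k}$, $\Theta_N$, $\Sigma_N$.

\ref{5.1}--\ref{5.5}. $B_{\mathbf i}$, $B^N$, $B_J(\infty)$, $\Phi_N$, $L_j$, $C_{\mathbf i}$, $\beta_j$, $E(\cdot)$.

\ref{7.1}. $Z^N$.

\begin{thebibliography}{CKLP}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, Cluster algebras III. Upper bounds and double Bruhat cells. Duke Math. J. 126 (2005), 1--52.

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties. Invent. Math. 143 (2001), 77--128.

\bibitem[CKLP]{CKLP} G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso and P.-G. Plamondon, Linear independence of cluster monomials for skew-symmetric cluster algebras. Compos. Math. 149 (2013), 1753--1764.

\bibitem[Dy]{Dy} M. Dyer, Bruhat intervals, polyhedral cones and Kazhdan-Lusztig-Stanley polynomials. Math. Z. 215 (1994), 223--236.

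\bibitem[Fe]{Fe} J. Fei, Combinatorics of $F$-polynomials, arXiv:1909.10151.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras. Comm. Math. Phys. 216 (2001), 23--57.

\bibitem[GKS]{GKS} V. Genz, G. Koshevoy and B. Schumann, Polyhedral parametrizations of canonical bases \& cluster duality. Adv. Math. 369 (2020).

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Kac-Moody groups and cluster algebras. Adv. Math. 228 (2011), 329--433.

\bibitem[GP]{GP} O. Gleizer and A. Postnikov, Littlewood-Richardson coefficients via Yang-Baxter equation. Internat. Math. Res. Notices 2000, no. 14, 741--774.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, Cluster algebras and Weil-Petersson forms. Duke Math. J. 127 (2005), 291--311.

\bibitem[HL]{HL} M. Huang and F. Li, Unfolding of sign-skew-symmetric cluster algebras and its applications to positivity and $F$-polynomials. Adv. Math. 340 (2018), 221--283.

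\bibitem[J1]{J1} A. Joseph, Consequences of the Littelmann path theory for the structure of the Kashiwara $B(\infty)$ crystal. Highlights in Lie algebraic methods, 25--64, Progr. Math. 295, Birkh\"auser/Springer, New York, 2012.

\bibitem[J2]{J2} A. Joseph, A preparation theorem for the Kashiwara $B(\infty)$ crystal, arXiv:1510.06211.

\bibitem[J3]{J3} A. Joseph, Convexity properties of the canonical $S$-graphs, arXiv:1701.05319.

\bibitem[J4]{J4} A. Joseph, Trails, $S$-graphs and identities in Demazure modules, arXiv:1702.00243.

\bibitem[Ka]{Ka} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula. Duke Math. J. 71 (1993), 839--858.

\bibitem[Ke]{Ke} A. B. Kempe, On regular difference terms. Proc. London Math. Soc. 25 (1894), 343--359.

\bibitem[KKN]{KKN} Y. Kanakubo, G. Koshevoy and T. Nakashima, An algorithm for Berenstein-Kazhdan decoration functions and trails for classical Lie algebras, arXiv:2207.08065.

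\bibitem[KS]{KS} G. Koshevoy and B. Schumann, Redundancy in string cone inequalities and multiplicities in potential functions on cluster varieties, arXiv:2109.14439.

\bibitem[Li]{Li} P. Littelmann, Cones, crystals, and patterns. Transform. Groups 3 (1998), 145--179.

\bibitem[LP]{LP} F. Li and J. Pan, Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes, arXiv:2201.01440.

\bibitem[LS]{LS} K. Lee and R. Schiffler, Positivity for cluster algebras. Ann. of Math. 182 (2015), 73--125.

\bibitem[Na]{Na} T. Nakashima, Polyhedral realizations of crystal bases and braid-type isomorphisms. Contemp. Math. 248 (1999), 419--435.

\bibitem[NZ]{NZ} T. Nakashima and A. Zelevinsky, Polyhedral realizations of crystal bases for quantized Kac-Moody algebras. Adv. Math. 131 (1997), 253--278.

\end{thebibliography}
\end{document}
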